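\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cycles}{cycles}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\title{The Moments of the Writhe \\ and the Sawtooth Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Even-Zohar's formula for the limiting moments of the writhe of a random permutation. The signs that define the writhe can be replaced by values of a sawtooth function without changing their sum. After this replacement only unions of cycles contribute to the limit, and each cycle is evaluated by a Fourier series. The non-Gaussian limit law follows.
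\end{abstract}

\section{Introduction}

Let $N=2n+1$ and $\Z_N=\Z/N\Z$. The \emph{writhe} of an injective function $f:\Z_N\to\R$ is
\begin{equation}\label{def}
w(f) \;=\; \sum_{i=0}^{2n}\sum_{j=1}^{n} \sign\bigl(f(i+j)-f(i)\bigr)\;.
\end{equation}
Thus every two points of the discrete circle are compared once, in the direction of the shorter arc between them. A permutation in $S_N$ is regarded as a function onto $\{0,\dots,2n\}$.

This statistic was introduced by Even-Zohar~\cite{writhe}. It is a circular relative of the inversion number, and it equals the framing number of the knot that the permutation encodes in the Petaluma model~\cite{petaluma}. The main theorem of~\cite{writhe} gives the limits of all its normalized moments.

\begin{thm}[Even-Zohar]\label{moments}
Let $W_{2n+1}=w(\tau)/n$, where $\tau$ is uniform in $S_{2n+1}$. For every $k\geq 1$,
$$ E\left[W_{2n+1}^k\right] \;\;\xrightarrow[]{\;n\to\infty\;}\;\; \mu_k \;:=\; \sum_{\sigma\in S_k}\;\prod_{\gamma\in\cycles(\sigma)}\lambda_{|\gamma|}\;. $$
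Here $\lambda_m=0$ if $m$ is odd, and otherwise, in terms of the Bernoulli number $B_m$,
$$ \lambda_m \;=\; \frac{8^m(2^m-1)B_m^2}{2(m!)^2}\;. $$
\end{thm}

Our purpose is to prove this theorem simply. Section~\ref{section-functions} contains two lemmas, a telescoping identity and the evaluation of an integral. In Section~\ref{section-moments} we expand $w^k$ once, and the sum over $S_k$ appears exactly as it is written above. Nothing is assumed beyond basic facts on Fourier series and Euler's formula for $\zeta(2),\zeta(4),\dots$. For completeness, in Section~\ref{section-limit} we also deduce the limit law.

\begin{cor}[Even-Zohar]\label{limdist}
As $n\to\infty$, $W_{2n+1}$ converges in distribution to a random variable $W$ that has a density, and satisfies
$$ E\left[e^{zW}\right] \;=\; \exp\left(\sum_{m=1}^{\infty}\frac{\lambda_m}{m}z^m\right) \qquad\text{for } -\frac{\pi^2}{4}<z<\frac{\pi^2}{4}\;. $$
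\end{cor}

We know of two earlier treatments. The original proof~\cite[Section~4]{writhe} passes to a bi-alternating inversion number, and finds the cancellation in its moments by Fourier analysis of parity patterns. Both paths and cycles survive there, and they are summed by means of Eulerian numbers and generating functions. Janson~\cite{janson} obtains the limit law from a general theorem on cyclic $U$-statistics, which rests on Hoeffding's decomposition and the spectral theory of Hilbert--Schmidt operators. To get from such a limit law to Theorem~\ref{moments}, one also needs uniform integrability. In the proof below the paths vanish identically, so the parity analysis and the enumeration are not needed. Neither is any limit theorem for random variables, approximation of the kernel, or uniform integrability.

The ingredients have been used before, and our contribution is the short route through them. The sawtooth is the degenerate part of the kernel $\sign(y-x)$ in Hoeffding's decomposition~\cite{hoeffding}, so Lemma~\ref{sawtooth} is a special case of Janson's starting point. Its Fourier series is used for a related statistic in~\cite[Appendix~C]{words}. The fact that cycles govern the moments of a degenerate quadratic statistic is classical. The work closest in method is that of O'Neil and Redner~\cite{oneil}, who apply the method of moments to weighted $U$-statistics of degree two. Shieh, Johnson and Frees~\cite{shieh} connect such statistics with circular rank tests.

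Finally, the functions $\alpha$ and $\beta$ below are taken from~\cite[Section~3.4]{writhe}. The closing remark of that paper observes that their Fourier coefficients appear in the limit law, and sketches an explanation that would require comparing ranks with independent samples. We avoid this comparison, by making the values of the permutation independent and leaving its positions fixed.

\section{Two Periodic Functions}\label{section-functions}

The \emph{square wave} $\alpha$ and the \emph{sawtooth} $\beta$ are the functions of period $1$ given by
$$ \alpha(t) \;=\; \sign(\sin 2\pi t) \qquad\qquad \beta(t) \;=\; \sign(t)-2t \qquad\qquad (-1<t<1) $$
where $\sign(0)=0$. The second formula is consistent with the period, since $\beta(t-1)=1-2t=\beta(t)$ for $0<t<1$. Both functions are odd, are bounded by $1$ in absolute value, and have integral $0$ over a period.

\subsection{From Signs to Sawteeth}

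Let $X_x$, for $x\in\Z_N$, be independent and uniform in $[0,1)$. Almost surely they are distinct, and their relative order is a uniform permutation. Since the writhe depends only on this order, we work from now on with $w:=w(X)$, which is distributed as $w(\tau)$. For an unordered pair $e=\{x,y\}$ of distinct points of $\Z_N$, put
$$ H_e \;=\; \alpha\left(\frac{y-x}{N}\right)\beta(X_y-X_x)\;. $$
The order of $x$ and $y$ is immaterial, because both factors are odd.

\begin{lemma}\label{sawtooth}
$w=\sum_e H_e$, where the sum is over all $\binom{N}{2}$ pairs.
\end{lemma}

\begin{proof}
For each $j$ we have $\sum_{i\in\Z_N}(X_{i+j}-X_i)=0$. Hence the sum~(\ref{def}) is unchanged if every term $\sign(X_{i+j}-X_i)$ is replaced by $\beta(X_{i+j}-X_i)$. Each pair occurs there exactly once as $\{i,i+j\}$, and $\alpha(j/N)=1$ for $1\leq j\leq n$.
\end{proof}

\subsection{Cycle Integrals and Bernoulli Numbers}

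For $f\in\{\alpha,\beta\}$ and $m\geq1$, define the \emph{cycle integral}
$$ c_m(f) \;=\; \int_{[0,1]^m} f(t_2-t_1)\,f(t_3-t_2)\cdots f(t_1-t_m)\;dt_1\cdots dt_m\;. $$
In particular, $c_1(f)=f(0)=0$.

\begin{lemma}\label{cycle}
$2^{m-1}c_m(\alpha)\,c_m(\beta)=\lambda_m$ for every $m\geq 1$.
\end{lemma}

\begin{proof}
We may assume $m\geq2$. Taking the first $m-1$ differences as new variables modulo $1$ shows that $c_m(f)$ is the value at $0$ of the $m$-fold convolution $f*\cdots*f$ on $\R/\Z$. This convolution is continuous, and its Fourier coefficients are $\hat f(r)^m$, where $\hat f(r)=\int_0^1 f(t)e^{-2\pi\ii rt}dt$. By direct integration, $\hat\alpha(0)=\hat\beta(0)=0$ and
$$ \hat\alpha(r) \;=\; \frac{1-(-1)^r}{\pi\ii r} \qquad\qquad \hat\beta(r) \;=\; \frac{1}{\pi\ii r} \qquad\qquad (r\neq0)\;. $$
The Fourier series of the convolution therefore converges absolutely, and represents it everywhere. At $0$ we obtain
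\begin{equation}\label{fourier}
c_m(\alpha) \;=\; \sum_{r\in 2\Z+1}\left(\frac{2}{\pi\ii r}\right)^m \qquad\qquad
c_m(\beta) \;=\; \sum_{s\in\Z\setminus\{0\}}\left(\frac{1}{\pi\ii s}\right)^m .
\end{equation}
For odd $m$ both sums vanish by symmetry. For even $m$, Euler's formula $2\zeta(m)=-(2\pi\ii)^mB_m/m!$ gives $c_m(\beta)=-2^mB_m/m!$. The even $s$ contribute $2^{-m}c_m(\beta)$ to the second sum, so that $c_m(\alpha)=(2^m-1)\,c_m(\beta)$. Multiplying these values proves the lemma.
\end{proof}

\section{The Limiting Moments}\label{section-moments}

\begin{proof}[Proof of Theorem~\ref{moments}]
Fix $k$. Implied constants depend on $k$ only. By Lemma~\ref{sawtooth},
$$ E\left[w^k\right] \;=\; \sum_{e_1,\dots,e_k} E\left[H_{e_1}\cdots H_{e_k}\right]. $$
Regard each term as a multigraph with labeled edges $e_1,\dots,e_k$ and vertex set $e_1\cup\dots\cup e_k$. Its degrees add up to $2k$, so one of the following holds.
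\begin{itemize}
\item Some vertex $x$ has degree $1$. Then $X_x$ occurs in just one factor. Integrating over $X_x$ first shows that the term is $0$, since $\beta$ has integral $0$ over every period.
\item There are fewer than $k$ vertices. There are at most $N^{k-1}k^{2k}$ such terms, each at most $1$ in absolute value.
\item There are $k$ vertices, all of degree $2$. Then the graph is a disjoint union of cycles, where a double edge counts as a cycle of length $2$.
\end{itemize}
In the last case, orient every cycle. There are two choices per cycle, also for a double edge, as its two edges have different labels. Let $x_l$ be the tail of $e_l$. The points $x_1,\dots,x_k$ are distinct, and the head of $e_l$ is $x_{\sigma(l)}$ for a unique $\sigma\in S_k$. This permutation has no fixed points, and its cycles correspond to those of the graph. Conversely, distinct points $x_1,\dots,x_k$ and a permutation $\sigma$ without fixed points come from exactly one such oriented graph, whose $l$th edge is $x_l\to x_{\sigma(l)}$. Dividing by the number of orientations,
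\begin{equation}\label{main}
E\left[w^k\right] \,=\, \sum_{\sigma\in S_k} \frac{1}{2^{|\cycles(\sigma)|}}
\sum_{\substack{x_1,\dots,x_k\\ \text{distinct}}}\,
\prod_{l=1}^k\alpha\left(\frac{x_{\sigma(l)}-x_l}{N}\right)
E\left[\prod_{l=1}^k\beta\bigl(X_{x_{\sigma(l)}}-X_{x_l}\bigr)\right] + O(N^{k-1}).
\end{equation}
Permutations with a fixed point have been included, since they contribute $0$.

It remains to recognize the same integral twice. For $f\in\{\alpha,\beta\}$, let
$$ I_\sigma(f) \;:=\; \int_{[0,1]^k}\;\prod_{l=1}^k f\bigl(t_{\sigma(l)}-t_l\bigr)\;dt_1\cdots dt_k \;=\; \prod_{\gamma\in\cycles(\sigma)}c_{|\gamma|}(f)\;, $$
where the integral factors because different cycles involve different variables. As the $x_l$ are distinct, the expectation on the right of~(\ref{main}) is exactly $I_\sigma(\beta)$. The remaining sum over $x_1,\dots,x_k$, divided by $N^k$, is a Riemann sum for $I_\sigma(\alpha)$ with $O(N^{k-1})$ of its $N^k$ terms omitted. It tends to $I_\sigma(\alpha)$, since the integrand is bounded, and continuous outside finitely many hyperplanes. Finally $N/n\to2$, and so
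$$ \frac{E\left[w^k\right]}{n^k} \;\;\longrightarrow\;\; \sum_{\sigma\in S_k}2^{k-|\cycles(\sigma)|}\,I_\sigma(\alpha)\,I_\sigma(\beta)
\;=\; \sum_{\sigma\in S_k}\;\prod_{\gamma\in\cycles(\sigma)}2^{|\gamma|-1}c_{|\gamma|}(\alpha)\,c_{|\gamma|}(\beta)\;. $$
By Lemma~\ref{cycle}, this is $\mu_k$.
\end{proof}

\begin{example*}
For $k=2$ only double edges contribute, and $E[w^2]=\binom{N}{2}\int_0^1\beta^2=(2n^2+n)/3$ exactly. For $k=4$ there are three products of two disjoint transpositions and six $4$-cycles. With $\lambda_2=2/3$ and $\lambda_4=8/135$, this gives $\mu_4=3\lambda_2^2+6\lambda_4=76/45$. Both values agree with~\cite{writhe}.
\end{example*}

\section{The Limit Law}\label{section-limit}

We identify the $\mu_k$ as the moments of a series of Laplace variables, which was found in~\cite[Section~5.3]{writhe}. We then note what the argument gives for other graphs.

\subsection{Proof of Corollary~\ref{limdist}}

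Let $\theta_{rs}=4/(\pi^2rs)$, where $r$ and $s$ range over the positive integers and $r$ is odd. Note that $\sum\theta_{rs}^2<\infty$. By Lemma~\ref{cycle} and~(\ref{fourier}), $\lambda_m=2\sum_{r,s}\theta_{rs}^m$ for even $m$. Hence, for real $z$ with $|z|<\pi^2/4$,
$$ \mathcal{M}(z) \;:=\; 1+\sum_{k=1}^{\infty}\frac{\mu_k}{k!}z^k \;=\; \exp\left(\sum_{m=1}^{\infty}\frac{\lambda_m}{m}z^m\right) \;=\; \prod_{r,s}\frac{1}{1-\theta_{rs}^2z^2} \;<\;\infty\;. $$
The middle equality is the exponential formula for permutations, which holds for arbitrary cycle weights $\lambda_m$ as an identity of power series~\cite[Section~5.1]{stanley}.

Let $L_{rs}$ be independent with density $\frac12e^{-|x|}$, so that $E[e^{uL_{rs}}]=1/(1-u^2)$ for $|u|<1$. The series
$$ W \;:=\; \sum_{r,s}\theta_{rs}L_{rs} $$
converges in $L^2$. Its sum has a density, because it has an independent summand with a density. Given $z$ as above, choose $p>1$ with $p|z|<\pi^2/4$. Every partial sum $S$ satisfies $E[e^{pzS}]\leq\mathcal{M}(pz)$, so the variables $e^{zS}$ are uniformly integrable, and $E[e^{zW}]=\mathcal{M}(z)$. In particular, $E[W^k]=\mu_k$.

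If a random variable has a finite moment generating function near $0$, then convergence of all moments to its moments implies convergence to it in distribution~\cite[Theorems~30.1 and~30.2]{billingsley}. The corollary thus follows from Theorem~\ref{moments}. \hfill\qed

\subsection{Remark}

Let $G$ be any orientation of a simple graph on $N$ vertices, in which every vertex has equal indegree and outdegree. Let $A_{xy}=1=-A_{yx}$ for each edge $x\to y$, with all other entries $0$, and consider $w_G=\sum_{x\to y}\sign(X_y-X_x)$. The degree condition gives $\sum_{x\to y}(X_y-X_x)=0$. Therefore Lemma~\ref{sawtooth} and~(\ref{main}) hold for $w_G$, with $A_{xy}$ in place of $\alpha((y-x)/N)$. Dropping the condition that the $x_l$ are distinct, we obtain, uniformly in $G$,
$$ E\left[w_G^k\right] \;=\; \sum_{\sigma\in S_k}\;\prod_{\gamma\in\cycles(\sigma)}\tfrac12\,c_{|\gamma|}(\beta)\,\tr A^{|\gamma|} \;+\; O(N^{k-1})\;. $$

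For example, take four sets of $n$ vertices in cyclic order, with all edges from each set to the next. Then $w_G$ is distributed as twice the linking number of a random two-component link in the Petaluma model. The nonzero eigenvalues of $A$ are $\pm2\ii n$, each of multiplicity one. So the limiting moments of $w_G/n$ have the form in Theorem~\ref{moments}, with weight $2\sum_{s\geq1}(2/(\pi s))^m$ for a cycle of even length $m$. As in the previous subsection, $w_G/n$ converges to the law with moment generating function
$$ \prod_{s=1}^{\infty}\left(1-\frac{4z^2}{\pi^2s^2}\right)^{-1} \;=\; \frac{2z}{\sin 2z}\;, $$
which is the logistic limit found in~\cite{petaluma}.

\end{document}
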